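\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{On Burau representations at roots of unity:\\ a proof by minimal words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Funar--Kohno presentation, as corrected by
Dlugie, of the image of $B_3$ under Burau's representation at a root of unity.
An induction on word length replaces the geometry of the earlier proofs, and
no result on triangle groups is assumed. We also prove, without quantum
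representations, the theorem of Funar and Kohno on intersections of power
subgroups of braid groups.
\end{abstract}

\section{Introduction and statements}

This note gives elementary proofs of the two theorems of Funar and Kohno in
\cite{FK}. Both arise from conjectures of Squier (\cite{Sq}) on Burau's
representation $\beta_{-q}$ at a root of unity $q$. Our main concern is the
second theorem, which determines the group $\beta_{-q}(B_3)$.

Let $g_1,\ldots,g_{p-1}$ be the standard generators of the braid group $B_p$,
and let $B_p[k]$ be the normal closure of their $k$-th powers. The first
theorem reads:

\begin{theorem}\label{intersection}
If $K$ is an infinite set of positive integers, then
$\bigcap_{k\in K}B_p[2k]=1$.
\end{theorem}

In \cite{FK} this is derived from the asymptotic faithfulness of quantum
representations. We need only Artin's action on the free group.

The main theorem requires some care, because the presentation in \cite{FK}
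does not hold for all orders of $q$. This was noticed by Dlugie, who found the
kernel for all orders at least $7$ (\cite{Dl}). The statement below gives a
presentation for every order and says exactly when the original one is valid.

\begin{theorem}\label{B3}
Let $q$ be a root of unity of order $n\geq 2$. Let $N$ be the order of $-q$
and $d$ the order of $-q^3$, so that
\[
N=\left\{\begin{array}{ll}
n/2, & \mbox{if } n\equiv 2 \pmod 4;\\
n, & \mbox{if } n\equiv 0 \pmod 4;\\
2n, & \mbox{if } n \mbox{ is odd},
\end{array}\right.
\qquad d=\frac{N}{\gcd(3,N)}.
\]
\begin{enumerate}
\item The following are defining relations for $\beta_{-q}(B_3)$ on the
generators $g_1,g_2$:
\[\begin{array}{lll}
\mbox{\rm Braid relation:} & & g_1g_2g_1=g_2g_1g_2,\\
\mbox{\rm Power relations:} & & g_1^n=g_2^n=1,\\
\mbox{\rm Center relation:} & & (g_1g_2)^{3d}=1.
\end{array}\]
The same holds for $n=1$ if the power relations are omitted.
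\item The center relation can be replaced by $(g_1^2g_2^2)^N=1$ if and only if
$3\nmid n$ or $n=3$.
\end{enumerate}
\end{theorem}

The relations in the second part are those of \cite[Theorem 1.2]{FK}, whose
three cases are the three values of $N$. For $n=1$ they define the trivial
group, whereas the image is infinite. Thus we recover that theorem in every
case in which it is true.

The whole difficulty is to show that the projective image has no relations
beyond those of the $(2,3,n)$ triangle group. Funar and Kohno conjugate the
representation into $PU(1,1)$, apply results of Knapp, Mostow and Deraux to a
subgroup of pure braids, and then return to $B_3$ according to the parity of
$n$. Dlugie uses Thurston's orbifolds of flat cone metrics. The shortest proof
that we know is due to Miyamoto (\cite[Section 3.1]{Mi}). For $n\geq 7$ it
quotes the faithful Fuchsian realization of the triangle group, and identifies
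it with Burau's representation because irreducible representations are
determined by their characters. For $n\leq 5$ and for $n=6$ it quotes the
structure of the spherical and of the Euclidean triangle groups. Each of these
proofs obtains the absence of further relations from a geometric theorem,
either Poincar\'e's polygon theorem or its counterpart for orbifolds.

We prove this absence directly. The braids $g_1$ and $g_1g_2g_1$ act on
$\C\cup\{\infty\}$ by
\[ a(z)=qz+1,\qquad s(z)=-\frac{1}{qz}. \]
We show that a word which contains $s$, and which cannot be rewritten with
fewer letters $s$, moves the point $\infty$. For $n\geq 6$ this is an
induction driven by the inequality $\cos(2\pi/n)\geq 1/2$. For
$2\leq n\leq 5$ such a word has at most three letters $s$. The argument takes
about a page (Sections \ref{words}--\ref{large}), quotes no theorem on
triangle groups or their representations, and does not depend on the parity
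of $n$.

Several ideas come from earlier work. Words in $a$ and $s$ are the
$q$-deformed continued fractions of Morier-Genoud and Ovsienko (\cite{MO}),
which were related to Burau's representation in \cite{MOV}. The easy step of
our induction is the classical \'Sleszy\'nski--Pringsheim, or ping-pong,
estimate for coefficients of modulus at least $2$. In \cite{BRY}, $q$-integers
of modulus greater than $2$ are used to show that the image is infinite.
Shortest continued fractions were studied for the modular group in \cite{BHS}
and for Hecke groups in \cite{SW}. Finally, the form of the induction is
modeled on Tits' proof that the reflection representation of a Coxeter group
is faithful (\cite[Ch.~V, \S4]{Bou}). Our contribution is the treatment of the
exponents $\pm2$, where the ping-pong estimate fails: we apply the induction
hypothesis to the tails of two different minimal words for the same element.

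\section{Braid group representations}

\subsection{Burau's representation of $B_3$}

We collect here the formulas needed for Theorem \ref{B3}. The group $B_3$ is
generated by $g_1,g_2$ subject to the braid relation. Put
$\Delta=g_1g_2g_1=g_2g_1g_2$. Conjugation by $\Delta$ exchanges $g_1$ and
$g_2$, and so the element
\begin{equation}\label{center}
c=\Delta^2=(g_1g_2)^3=(g_1^2g_2)^2=(g_2^2g_1)^2
\end{equation}
is central.

\begin{definition}
The reduced Burau representation of $B_3$ at $-q$ is given by
\[
\beta_{-q}(g_1)=\begin{pmatrix} q&1\\0&1\end{pmatrix},\qquad
\beta_{-q}(g_2)=\begin{pmatrix} 1&0\\-q&q\end{pmatrix}.
\]
\end{definition}

For $m\in\Z$ write $[m]=(q^m-1)/(q-1)$, with $[m]=m$ when $q=1$. Then
\begin{equation}\label{matrices}
\beta_{-q}(g_1^m)=\begin{pmatrix} q^m&[m]\\0&1\end{pmatrix},\quad
\beta_{-q}(\Delta)=\begin{pmatrix} 0&q\\-q^2&0\end{pmatrix},\quad
\beta_{-q}(c)=-q^3\,\mathbf 1.
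\end{equation}
In particular, the relations in the first part of Theorem \ref{B3} hold in the
image.

\subsection{Artin's representation and proof of Theorem \ref{intersection}}

This subsection is independent of the rest of the note. Let $F$ be the free
group on $x_1,\ldots,x_p$ and $F^k$ the characteristic subgroup generated by
all $k$-th powers. The next lemma is a standard use of Magnus' expansion
(\cite[Chapter 5]{MKS}), which we write with matrices.

\begin{lemma}\label{magnus}
An element $w\neq 1$ of $F$ lies in $F^k$ for only finitely many $k\geq 1$.
\end{lemma}

\begin{proof}
Write $w=x_{i_1}^{e_1}\cdots x_{i_r}^{e_r}$ with $e_j\neq0$ and
$i_j\neq i_{j+1}$. Let $X_i$ be the sum of the matrix units $E_{j,j+1}$ of size
$r+1$ over those $j$ with $i_j=i$, and define a representation of $F$ by
$\varphi(x_i)=\mathbf 1+X_i$. As $X_i^2=0$, we have
$\varphi(w)=\prod_j(\mathbf 1+e_jX_{i_j})$, whose upper right entry is
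$e_1\cdots e_r$.

Since $k$ divides $j\binom kj$, the integer $k'=k/\gcd(k,r!)$ divides
$\binom kj$ for $1\leq j\leq r$. Hence
$(\mathbf 1+X)^k\equiv\mathbf 1\pmod{k'}$ for every strictly upper triangular
integer matrix $X$ of size $r+1$. If $w\in F^k$, it follows that $k'$ divides
$e_1\cdots e_r$, so that $k\leq r!\,|e_1\cdots e_r|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intersection}]
By Artin's theorem (\cite{Ar}), $B_p$ acts faithfully on $F$ if $g_i$ sends
$x_i$ to $x_ix_{i+1}x_i^{-1}$, sends $x_{i+1}$ to $x_i$, and fixes the other
generators. The braid $g_i^{2k}$ conjugates $x_i$ and $x_{i+1}$ by
$(x_ix_{i+1})^k$, so $B_p[2k]$ acts trivially on $F/F^k$. If $b\in B_p[2k]$ for
all $k\in K$, then $b(x)x^{-1}\in F^k$ for all $k\in K$ and $x\in F$. Lemma
\ref{magnus} gives $b(x)=x$, and hence $b=1$.
\end{proof}

\begin{remark}
Odd exponents, which are not treated in \cite{FK}, can be handled in the same
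way. Wada's action of $B_p$, in which $g_i$ sends $x_i$ to
$x_ix_{i+1}^{-1}x_i$, sends $x_{i+1}$ to $x_i$, and fixes the other generators,
is faithful by a theorem of Shpilrain (\cite{Sh}). Here $g_i^k$ multiplies
$x_i$ and $x_{i+1}$ on the left by $(x_ix_{i+1}^{-1})^k$. Therefore
$\bigcap_{k\in K}B_p[k]=1$ for every infinite $K$.
\end{remark}

\section{The image of $B_3$ at a root of unity}

\subsection{Minimal words}\label{words}

We first set up the projective action and the two rewriting rules used in the
proof. Primitive $n$-th roots of unity are Galois conjugate and the Burau
matrices have entries in $\Q(q)$, so $\ker\beta_{-q}$ depends only on $n$.
From now on we take $q=\exp(2\pi i/n)$.

Let $G$ be the quotient of $B_3$ by the relation $c=1$ and, if $n\geq2$, by the
power relations. It is generated by the images $a$ of $g_1$ and $s$ of
$\Delta$. Exponents of $a$ are read modulo $n$ when $n\geq 2$, and are integers
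when $n=1$. By (\ref{matrices}), $\beta_{-q}$ induces an action of $G$ on
$\C\cup\{\infty\}$, with
\[ a^m(z)=q^mz+[m],\qquad s(z)=-\frac1{qz}. \]
Note that $a$ fixes $\infty$ and that $|s(z)|=1/|z|$.

In $G$ we have $s^2=1$. We also have $sas=a^{-1}sa^{-1}$, both sides being the
image of $g_2$. Inverting and then squaring, we find for $\e=\pm1$:
\begin{align}
sa^{\e}s&=a^{-\e}sa^{-\e},\label{one}\\
sa^{2\e}s&=a^{-\e}sa^{-2\e}sa^{-\e}.\label{two}
\end{align}

\begin{definition}
The length of a word in $s,a,a^{-1}$ is the number of its letters $s$. A word
is minimal if no word of smaller length represents the same element of $G$.
Its inner exponents are the exponents $m$ of its subwords $sa^ms$.
\end{definition}

Three facts about a minimal word are immediate. Its subwords are minimal. None
of its inner exponents is $0$ or $\pm1$, by $s^2=1$ and (\ref{one}). Rewriting
it by (\ref{two}) gives another minimal word, since the length does not change.

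\subsection{Small orders}\label{small}

For small $n$ these facts leave room only for very short words.

\begin{lemma}\label{finite}
Let $2\leq n\leq5$. If a minimal word $w$ begins with $s$, then
$w(\infty)\neq\infty$.
\end{lemma}

\begin{proof}
If $w$ has length $1$, then $w(\infty)=0$. Otherwise $w$ has an inner exponent,
so $n\in\{4,5\}$ and all inner exponents of minimal words are $\pm2$. Two
consecutive ones are distinct, because (\ref{two}) turns $(2\e,2\e)$ into
$(-2\e,\e)$. There cannot be three consecutive ones $(2\e,m,m')$. Indeed,
(\ref{two}) turns them into $(-2\e,m-\e,m')$, so $m$, $m-\e$ and $m'$ would be
three distinct elements of $\{2,-2\}$. Thus $w$ has length $2$ or $3$.

Now $|[\pm2]|=2\cos(\pi/n)>1$. In length $2$ we get
$|w(\infty)|=1/|[\pm2]|<1$. In length $3$ we therefore have
$w(\infty)=s(q^{\pm2}z+[\pm2])$ with $|z|<1$, and the argument of $s$ is not
zero.
\end{proof}

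\subsection{Large orders and faithfulness}\label{large}

The remaining orders are covered by a single induction.

\begin{lemma}\label{disk}
Let $n\geq6$ or $n=1$. If a minimal word $w$ begins with $s$, then
$|w(\infty)|<1$.
\end{lemma}

\begin{proof}
We use induction on the length. In length $1$ we have $w(\infty)=0$. Otherwise
write $w=sa^msv$, where $v$ is a possibly empty word, and put $z=sv(\infty)$.
Then $m\neq0,\pm1$, and $|z|<1$ by induction. We must show that $|a^m(z)|>1$.

If $|[m]|\geq2$, this follows from the triangle inequality. That settles the
case $n=1$. It also settles $n\geq 6$ and $3\leq m\leq n-3$, because then
\[
|[m]|=\frac{\sin(m\pi/n)}{\sin(\pi/n)}\geq\frac{\sin(3\pi/n)}{\sin(\pi/n)}
=1+2\cos\frac{2\pi}n\geq2.
\]

There remains the case $n\geq 6$, $m=2\e$. By (\ref{two}), the word
$a^{-\e}sa^{-2\e}sa^{-\e}v$ is minimal as well. The induction hypothesis
applies to its tail $sa^{-\e}v$, and since $v(\infty)=s(z)$ it gives
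$|sa^{-\e}s(z)|<1$. Put $u=qz$ if $\e=1$, and $u=-z$ if $\e=-1$. From
\[
\begin{array}{ll}
sa^{-1}s(z)=\dfrac{qz}{1+qz},\qquad & a^2(z)=q\,(qz+1+q^{-1}),\\[3mm]
sas(z)=\dfrac{z}{q(1-z)}, & a^{-2}(z)=-q^{-2}(-z+1+q),
\end{array}
\]
we read off first that $|u|<|1+u|$, that is ${\rm Re}\,u>-\frac12$, and then
that
\[
|a^{2\e}(z)|=|u+1+q^{-\e}|\geq{\rm Re}\,(u+1+q^{-\e})
>\frac12+\cos\frac{2\pi}n\geq1.\qedhere
\]
\end{proof}

\begin{proposition}\label{faithful}
For every $n\geq1$ the action of $G$ on $\C\cup\{\infty\}$ is faithful.
\end{proposition}

\begin{proof}
An element outside $\langle a\rangle$ can be written as $a^jw$, where $w$ is a
minimal word beginning with $s$. It moves $\infty$ by Lemmas \ref{finite} and
\ref{disk}. An element $a^m\neq1$ sends $0$ to $[m]\neq0$.
\end{proof}

\begin{remark}
For $n\geq 2$ the group $G$ is the triangle group
$\langle a,s\mid s^2=(sa)^3=a^n=1\rangle$. The proof also shows that the
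stabilizer of $\infty$ is $\langle a\rangle$, which is the other half of
Miyamoto's theorem in \cite[Section 3.1]{Mi}.
\end{remark}

\subsection{Proof of Theorem \ref{B3}}

Only the central element $c$ is left to consider.

\begin{proof}[Proof of the first part]
Let $H$ be the group defined by the stated relations. By (\ref{matrices}) it
maps onto $\beta_{-q}(B_3)$. An element of the kernel is trivial in
$G=H/\langle c\rangle$ by Proposition \ref{faithful}, so it equals $c^j$ for
some $j$. Then $(-q^3)^j=1$, so $d$ divides $j$ and $c^j=1$ in $H$.
\end{proof}

This determines the image. We end by comparing the result with the
presentation in \cite{FK}.

\begin{proof}[Proof of the second part]
By (\ref{center}) we have $g_1^2g_2^2=c\,g_2^{-1}g_1^{-2}g_2$. Since $n$
divides $2N$, the braid and power relations give
\[ (g_1^2g_2^2)^N=c^N g_2^{-1}g_1^{-2N}g_2=c^N. \]
The question is thus whether these relations and $c^N=1$ imply $c^d=1$.

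If $3\nmid n$ they do, as $d=N$. If $n=3$, then $d=2$, and (\ref{center})
becomes $c=(g_1^{-1}g_2)^2=(g_2^{-1}g_1)^2$. The last two elements are inverse
to each other, so $c^2=1$.

Finally let $3\mid n$ and $n\geq6$, so that $d=N/3$. Consider the following
matrices, taken from the family of Tuba and Wenzl (\cite{TW}):
\[
A=\begin{pmatrix} q^2&1+q&1\\0&1&1\\0&0&q^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix} q^{-1}&0&0\\-1&1&0\\1&-1-q&q^2\end{pmatrix}.
\]
Multiplying out, we find
\[
ABA=BAB=q\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]
Hence $g_1\mapsto A$, $g_2\mapsto B$ is a representation of $B_3$ which sends
$c$ to $(-q)^2\mathbf 1$. The eigenvalues $q^2,1,q^{-1}$ are distinct $n$-th
roots of unity, so $A^n=B^n=\mathbf 1$. As $-q$ has order $N$, the image of
$c^N$ is trivial, while the image $(-q)^{2N/3}\mathbf 1$ of $c^d$ is not.
\end{proof}

{\small
\begin{thebibliography}{99}

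\bibitem{Ar} E. Artin, {\em Theory of braids}, Ann. of Math. 48 (1947),
101--126.

\bibitem{BHS} A. F. Beardon, M. Hockman and I. Short, {\em Geodesic continued
fractions}, Michigan Math. J. 61 (2012), 133--150.

\bibitem{Bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres
IV--VI}, Hermann, Paris, 1968.

\bibitem{BRY} T. Byakuno, X. Ren and K. Yanagawa, {\em Applications of the
finite specializations of the $q$-deformed modular group}, arXiv:2603.08439.

\bibitem{Dl} E. Dlugie, {\em The Burau representation and shapes of
polyhedra}, Algebr. Geom. Topol. 24 (2024), 2787--2805.

\bibitem{FK} L. Funar and T. Kohno, {\em On Burau's representations at roots
of unity}, Geom. Dedicata 169 (2014), 145--163. Statements are quoted from
arXiv:0907.0568.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, {\em Combinatorial group
theory}, Interscience, New York, 1966.

\bibitem{Mi} K. Miyamoto, {\em Cyclotomic factors and irreducibility of the
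denominators of $q$-deformed rational numbers}, arXiv:2609.33703.

\bibitem{MO} S. Morier-Genoud and V. Ovsienko, {\em $q$-deformed rationals and
$q$-continued fractions}, Forum Math. Sigma 8 (2020), e13.

\bibitem{MOV} S. Morier-Genoud, V. Ovsienko and A. P. Veselov, {\em Burau
representation of braid groups and $q$-rationals}, Int. Math. Res. Not. (2024),
arXiv:2309.04240.

\bibitem{SW} I. Short and M. Walker, {\em Geodesic Rosen continued fractions},
arXiv:1310.1585.

\bibitem{Sh} V. Shpilrain, {\em Representing braids by automorphisms},
Internat. J. Algebra Comput. 11 (2001), 773--777.

\bibitem{Sq} C. C. Squier, {\em The Burau representation is unitary}, Proc.
Amer. Math. Soc. 90 (1984), 199--202.

\bibitem{TW} I. Tuba and H. Wenzl, {\em Representations of the braid group
$B_3$ and of $SL(2,\Z)$}, Pacific J. Math. 197 (2001), 491--510.

\end{thebibliography}
}

\end{document}
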